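\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opL}{\mathfrak{L}}
\newcommand{\thr}{\varsigma_-}
\newcommand{\sloc}{\mathrm{sloc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\wI}{w^{\mathrm{in}}}
\newcommand{\wO}{w^{\mathrm{out}}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Characteristic points and spectral multipliers]{Characteristic boundary points and the Mihlin--H\"ormander threshold on Heisenberg groups and spheres}
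\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Heisenberg group or a complex sphere, the sharp multiplier theorem for the sublaplacian and the Kohn Laplacian requires $d/2$ derivatives, where $d$ is the topological dimension. We show that this fails for the Dirichlet problem. Every Heisenberg group contains a bounded $C^2$ domain on which the sharp threshold for the sublaplacian is exactly $Q/2$, half the homogeneous dimension. The value $d/2$ is also exceeded on the simplest smooth domains. On a nonvertical half-space of the first Heisenberg group, and on a hemisphere of the sphere in $\C^2$, at least $23/12$ derivatives are needed instead of $3/2$. In every dimension, caps larger than a hemisphere need at least $d/2+1/6$. The lower bounds hold for the Kohn Laplacian on forms of all degrees. On vertical half-spaces, which have no characteristic points, the threshold for the sublaplacian is $d/2$.
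\end{abstract}

\maketitle

\section{Introduction}

Let $\opL$ be a nonnegative self-adjoint operator on $L^2(X)$, where $X$ is a measure space. A multiplier theorem of Mihlin--H\"ormander type for $\opL$ is an inequality
\begin{equation}\label{eq:mh}
\|F(\opL)\|_{p\to p}\le C_p\,\|F\|_{L^\infty_{s,\sloc}},\qquad
\|F\|_{L^\infty_{s,\sloc}}=\sup_{t\ge0}\|F(t\,\cdot)\chi_0\|_{L^\infty_s(\R)},
\end{equation}
valid for all bounded Borel functions $F$. Here $L^\infty_s$ is the Sobolev space of order $s$ and $0\ne\chi_0\in C_c^\infty((0,\infty))$ is fixed. As in \cite{Ma}, we write $\thr(\opL)$ for the infimum of the $s$ for which \eqref{eq:mh} holds for all $p\in(1,\infty)$. A lower bound for $\thr$ is also a lower bound for the threshold defined by weak type $(1,1)$ estimates and $L^2$ Sobolev norms.

For a subelliptic operator there are two natural candidates for $\thr$: half the topological dimension $d$, and half the homogeneous dimension $Q$. On stratified groups $d/2\le\thr\le Q/2$ \cite{MMN,Ch,MaMe}. The lower value is the correct one on Heisenberg groups \cite{He,MS}. It is also correct on complex spheres, both for the sublaplacian \cite{CS,CKS} and for the Kohn Laplacian \cite{CCMS,Ma}. The central question of the subject has been how far this principle extends. Yang \cite{Ya} recently showed that it fails on certain two-step groups. Such groups must have $d\ge8$ \cite{MM14}, and on every two-step group the threshold stays strictly below $Q/2$ \cite{MM16}.

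In this paper we keep the operators for which the principle was discovered, and impose a Dirichlet boundary condition. For the Laplacian of a compact Riemannian manifold this does not change the threshold \cite{Xu}. We show that in the subelliptic case it can cancel the whole gain from $Q/2$ to $d/2$, already when $d=3$.

Let $H^n=\C^n\times\R$, with coordinates $(z,u)$ and $z_j=x_j+iy_j$, so that $d=2n+1$ and $Q=2n+2$. Put $X_j=\partial_{x_j}-y_j\partial_u$, $Y_j=\partial_{y_j}+x_j\partial_u$ and
\[
L_\alpha=-\sum_{j=1}^n(X_j^2+Y_j^2)-2i\alpha\,\partial_u,\qquad -n\le\alpha\le n.
\]
Thus $L_0$ is the sublaplacian. Up to a constant factor, the Kohn Laplacian acts on each component of a $(0,j)$-form as $L_\alpha$ with $\alpha=\pm(n-2j)$ \cite{FS}. For an open set $\Omega$, let $L_\alpha^\Omega$ be the Dirichlet realization, that is, the Friedrichs extension from $C_c^\infty(\Omega)$. The heat kernel of $L_0^\Omega$ is dominated by that of $L_0$, so the following result applies.

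\begin{thm}[{\cite[Theorem 3.1]{DOS}}]\label{thm:dos}
Let $\Omega\subseteq H^n$ be open. If $\|F\|_{L^\infty_{s,\sloc}}<\infty$ for some $s>Q/2$, then $F(L_0^\Omega)$ is of weak type $(1,1)$ and \eqref{eq:mh} holds for $1<p<\infty$.
\end{thm}

Our main theorem says that this cannot be improved for $C^2$ domains.

\begin{thm}\label{thm:main}
For every $n\ge1$ there is a bounded domain $\Omega\subseteq H^n$, whose boundary is of class $C^2$ and is $C^\infty$ except at one point, such that
\[
\thr(L_0^\Omega)=Q/2,
\]
and $\thr(L_\alpha^\Omega)\ge Q/2$ for all $\alpha$. There is also an unbounded $C^\infty$ domain with these properties.
\end{thm}

The exceptional point is \emph{characteristic}: the fields $X_j,Y_j$ are all tangent to the boundary there. Such points are known to obstruct boundary regularity \cite{Je}. The next result shows that they raise the threshold even when the boundary is a plane or a paraboloid. For $c\ge0$ let
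\[
\Omega_c=\{(z,u): u+c|z|^2>0\}.
\]

\begin{thm}\label{thm:models}
For all $n\ge1$ and $|\alpha|\le n$,
\[
\thr(L_\alpha^{\Omega_0})\ge\frac{10n+13}{12},\qquad\text{and}\qquad
\thr(L_\alpha^{\Omega_c})\ge\frac d2+\frac16\quad\text{if } c>0.
\]
\end{thm}

The first bound exceeds $d/2$ for $n=1,2,3$. For the sublaplacian on the half-space $\{u>0\}$ of $H^1$ we obtain $23/12\le\thr\le2$, whereas $d/2=3/2$. Transplantation carries the bounds to curved domains.

\begin{cor}\label{cor:caps}
Consider the sublaplacian, or the Kohn Laplacian on $(0,j)$-forms with $0\le j\le n$, with Dirichlet conditions on the cap $\{\Im w_{n+1}>-\varkappa\}$ of the unit sphere in $\C^{n+1}$. Then $\thr\ge(10n+13)/12$ if $\varkappa=0$, and $\thr\ge d/2+1/6$ if $0<\varkappa<1$. For $L_\alpha^\Omega$, the first bound holds on the Kor\'anyi ball $\{|z|^4+4u^2<1\}$, and the second on the exterior of the Euclidean unit ball.
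\end{cor}

In each of these results, if $\gamma$ is the stated lower bound, the proof shows that \eqref{eq:mh} for a single $p\ne2$ forces $s\ge2\gamma|1/p-1/2|$.

A boundary does not by itself cause a loss.

\begin{thm}\label{thm:vertical}
If $\Omega=\{x_1>0\}$, then $\thr(L_0^\Omega)=d/2$, and $F(L_0^\Omega)$ is of weak type $(1,1)$ whenever $\|F\|_{L^\infty_{s,\sloc}}<\infty$ for some $s>d/2$.
\end{thm}

Left translations and isometric automorphisms map every half-space to $\{u>0\}$ or to $\{x_1>0\}$. So, for $n\le3$, a half-space has threshold $d/2$ if and only if it has no characteristic point. We do not determine the exact thresholds in Theorem \ref{thm:models}, and we do not know whether a bounded $C^\infty$ domain can have threshold $Q/2$.

The mechanism is as follows. The frequency $\mu$ dual to $u$ acts as a magnetic field, which confines a wave of unit energy to a horizontal distance $1/|\mu|$. This confinement is what lowers $Q$ to $d$ on $H^n$. Reflection at a nonvertical boundary changes $\mu$; for classical trajectories this was observed in \cite{DP}. We construct a wave that starts in a set of almost unit volume and glides along the boundary, away from the characteristic point. On the way it loses almost all of its field. It then leaves the boundary and spreads over a large part of a control ball.

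The gliding wave is a whispering gallery mode, and we build it by the boundary layer method (see \cite{BB}). Such waves were used in \cite{Iv} to disprove Strichartz estimates in domains. The separation from the boundary resembles Popov's problem of scattering by an inflection, for which a pseudoconformal change of variables like the one in Lemma \ref{lem:model} is used in \cite{SK}. The transplantation argument adapts \cite{KST,Ma}, and the proof of Theorem \ref{thm:vertical} uses the weighted Plancherel method of \cite{He}.

\smallskip
We write $D_x=-i\partial_x$. The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. A norm without subscript is an $L^2$ norm. The dilations of $H^n$ are $\delta_\lambda(z,u)=(\lambda z,\lambda^2u)$.

\section{Beams and transplantation}

All our lower bounds come from approximate solutions of the Schr\"odinger equation. Let $w:[0,T]\to\operatorname{dom}\opL$ be $C^1$ in $L^2$ and continuous in the graph norm, apart from finitely many jumps. The \emph{defect} of $w$ is
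\[
\int_0^T\|(i\partial_t-\opL)w\|\,dt+\sum\|\text{jumps of }w\|.
\]
By Duhamel's formula, the defect bounds $\|e^{-iT\opL}w(0)-w(T)\|$.

\begin{dfn}
We call $w$ a \emph{$(T,\gamma,\eta)$-beam} if, for some measurable $S\subseteq X$,
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $\|w(T)\|=1$ and the defect is less than $1/4$;
\item $|S|<T^\eta$, $\|w(0)\|_{L^2(X\setminus S)}<1/4$ and $\|\opL w(0)\|<T^\eta$;
\item $\|w(T)\|_\infty<T^{\eta-\gamma}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:beam}
Suppose that for every $\eta>0$ there are $(T,\gamma,\eta)$-beams for $\opL$ with arbitrarily large $T$. For each beam, $\opL$ and the measure may be multiplied by positive constants. Then \eqref{eq:mh} implies $s\ge2\gamma|1/p-1/2|$. In particular $\thr(\opL)\ge\gamma$.
\end{lem}

\begin{proof}
The inequality \eqref{eq:mh} is unaffected by those constants, and by duality we may take $p<2$. Fix $\Theta\in C_c^\infty(\R)$ with $0\le\Theta\le1$ and $\Theta=1$ on $[-1,1]$. The multiplier $F(\lambda)=\Theta(\lambda/8T^\eta)e^{-iT\lambda}$ satisfies $\|F\|_{L^\infty_{s,\sloc}}\lesssim T^{(1+\eta)s}$. Let $f$ be $w(0)$ on $S$ and zero elsewhere. By (B1) and (B2),
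\[
\|F(\opL)f-w(T)\|\le\tfrac14+\tfrac18+\tfrac14,
\]
so $|\langle F(\opL)f,w(T)\rangle|\ge3/8$. H\"older's inequality gives $\|f\|_p\lesssim T^{\eta/2}$ and $\|w(T)\|_{p'}\le T^{(\eta-\gamma)(2/p-1)}$. Hence $\|F(\opL)\|_{p\to p}\gtrsim T^{\gamma(2/p-1)-2\eta}$. Let $T\to\infty$ and then $\eta\to0$.
\end{proof}

A beam on a domain is called \emph{regular} if, between jumps, it is smooth up to the boundary, vanishes there, and is supported in a fixed compact set.

Now let $X$ be a manifold with boundary and with a smooth measure. Let $\opL$ be the Dirichlet realization of a second order operator on a hermitian bundle over $X$. We say that $(\Omega_c,L_\alpha)$ is a \emph{local model} for $\opL$ if the following holds. There are an orthonormal frame, and coordinates identifying an open subset of $X$ with a neighbourhood of $0$ in $\overline{\Omega_c}$, in which the coefficients of
\[
f\mapsto\lambda^2\big(\opL(f\circ\delta_{1/\lambda})\big)\circ\delta_\lambda
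\]
converge locally uniformly, as $\lambda\downarrow0$, to those of a positive multiple of $L_\alpha$ acting componentwise.

\begin{lem}\label{lem:transplant}
In this situation, every regular $(T,\gamma,\eta)$-beam for $L_\alpha^{\Omega_c}$ yields a $(T,\gamma,\eta)$-beam for $\opL$, after multiplying $\opL$ and the measure by constants.
\end{lem}

\begin{proof}
Put $w\circ\delta_{1/\lambda}$ in the first component. For small $\lambda$ this belongs to $\operatorname{dom}\opL$. After rescaling, the density of the measure tends to $1$ on compact sets. So all the quantities in (B1)--(B3) converge to those of $w$. The inequalities are strict, and it only remains to renormalize.
\end{proof}

\section{Waves gliding along the boundary}

Write $z=r\omega$ with $|\omega|=1$. For an integer $m\ge0$, let $Z_m(\omega)=N_m\omega_1^m$ be normalized in $L^2$ of the unit sphere. Then $N_m^2$ is a polynomial of degree $n-1$ in $m$. The map
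\begin{equation}\label{eq:lift}
f(r,u)\mapsto r^{1/2-n}f(r,u)Z_m(\omega)
\end{equation}
is an isometry from $L^2(dr\,du)$ into $L^2(H^n)$, and the ranges for different $m$ are orthogonal. It intertwines $L_\alpha$ with
\[
P_m=D_r^2+\Big(\frac mr+rD_u\Big)^2+\frac{\beta_m}{r^2}+2\alpha D_u,\qquad
\beta_m=(2n-2)m+(n-\tfrac12)(n-\tfrac32).
\]
The operator $P_m$ makes sense for real $m$, and is homogeneous of degree two under $(r,u)\mapsto(kr,k^2u)$.

Fix a small $\sigma>0$ and let $R\to\infty$. We work on $\Omega=\{u>-g(r)\}$ in the following three cases, where $g_M(r)=M^{2b-1}r^{2-b}/(2-b)$.
\[
\begin{array}{c|ccccc}
 & g & m & b & r_0 & t_0\\\hline
\text{(A)} & 0 & R\le m\le2R & 1 & R^{1/2+\sigma} & R^{2-\sigma}\\
\text{(B)} & g_R & 0 & \frac12+\sigma & R^{6\sigma} & R^{2-\sigma}\\
\text{(C)} & cr^2,\ c>0 & 0 & 0 & R^\sigma & R
\end{array}
\]
The wave will start at $r=r_0$, and in this section we follow it up to time $t_0$.

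Implicit constants may depend on $\sigma$, but the constant in an exponent $C\sigma$ depends only on $n$. All estimates are uniform in $m$. The letter $\delta_0$ denotes a positive number depending on $\sigma$, which may decrease from line to line. A term is \emph{negligible} if it is $O(R^{-N})$, with rapid decrease in the variable $\zeta$ defined below, where $N$ is as large as we please.

We first solve $P_m\psi=\psi$ approximately. In doing so we use a parameter $M\sim R$: in case (A) we put $M=m$, and in case (B) we replace $g$ by $g_M$. Define
\[
a=M^{2b-1}r^{-b}\ \text{ in (A) and (B)},\qquad a=2c\ \text{ in (C)}.
\]
Thus $a=m/r$ in (A), and $a=g'/r$ otherwise. Put $q=1$ in (A) and $q=(1+a^2)^{-1/2}$ otherwise, and let
\[
\ve=(a/r)^{1/3},\qquad h=\frac1{r\ve^2},\qquad \ell=\frac r\ve,\qquad \zeta=\frac{u+g}\ell .
\]
Note that $\ve=ah$. The quantities $\ve$, $h$, $\ell$ are powers of $r$, with exponents $-(1+b)/3$, $(2b-1)/3$, $(4+b)/3$. On the interval $I=[r_0/4,40t_0]$ we have $\ve+h\lesssim R^{-\delta_0}$. In case (B) we also have $a\lesssim R^{-\sigma}$ there.

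We write $O_*(B)$ for a function of $(r,M,\zeta)$ that is $O(B)$ together with all its derivatives in $\log r$, $\log M$ and $\zeta$. If it depends on $\zeta$, rapid decrease in $\zeta\ge0$ is also required. Let $f_0$ be the real normalized Dirichlet ground state on $(0,\infty)$ of
\[
D_\zeta^2+2(1+b)\zeta\ \text{ in (A) and (B)},\qquad q^{-2}D_\zeta^2+2q^2\zeta\ \text{ in (C)},
\]
and let $e_0>0$ be its eigenvalue. It is a shifted and rescaled Airy function. In (A) and (B) put $\varpi=3e_0/(2(2b-1))$.

\begin{lem}\label{lem:mode}
There is a function
\begin{equation}\label{eq:mode}
\psi=e^{i(r+\Phi-q\zeta/h)}\,\ell^{-1/2}\big(f_0(\zeta)+O_*(R^{-\delta_0})\big),\qquad r\in I,\ \zeta\ge0,
\end{equation}
which vanishes at $\zeta=0$ and for which $(P_m-1)\psi$ is negligible. The phase $\Phi=\Phi(r,M)$ is real, and
\begin{itemize}
\item in \textup{(A)}, $\Phi=h^{-1}\Pi(\ve)$ for a polynomial $\Pi$ with $\Pi(0)=\varpi$;
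\item in \textup{(B)}, $\Phi=\varpi h^{-1}-h^{-3}/(2(2b-1))+O_*(a^2h^{-3})$;
\item in \textup{(C)}, $\Phi=(q^{-1}-1)r+O_*(r^{1/3})$.
\end{itemize}
\end{lem}

\begin{proof}
We look for $\psi$ in the form
\[
\exp\Big(i\int(q^{-1}+\ve^2\kappa)\,dr-iq\zeta/h\Big)\,\ell^{-1/2}f,
\]
where $\kappa$ does not depend on $\zeta$. Note that $q\zeta/h=aq(u+g)/r$. Let $\Lambda=r\partial_r-(4+b)/6$, with the derivative taken at fixed $u+g$, and put
\[
\cN=\kappa+(q+bq^3)\zeta-ih\Lambda.
\]
On functions of $\zeta$ alone, $\Lambda=-\frac{4+b}3(\zeta\partial_\zeta+\frac12)$. We use the identities $1/r=\ve^2h$, $a/r=\ve^3$ and $rD_u=\ve D_\zeta$. In case (A), the operator $P_m-1$ acts on $f$ as
\[
(1+\ve^2\cN)^2+\ve^2D_\zeta^2-1+(2n-2-2\alpha)\ve^3+\beta_0\ve^4h^2+2\alpha\ve^3hD_\zeta .
\]
In cases (B) and (C) it acts as
\[
(q+a\ve D_\zeta+\ve^2\cN)^2+(\ve D_\zeta-aq)^2-1+\beta_0\ve^4h^2+2\alpha\ve^2h(\ve D_\zeta-aq).
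\]
In the second expression the terms of order $0$ and $1$ in $\ve$ cancel. So both expressions have the form $\ve^2(\cA+2q\kappa+\mathcal E)$, where
\[
\cA=q^{-2}D_\zeta^2+2q^2(1+bq^2)\zeta .
\]
In (A), $\mathcal E$ is a polynomial in $(\ve,h)$ without constant term. In (B) and (C) we substitute $\ve=ah$; then $\mathcal E$ is a polynomial in $h$ without constant term, smooth in $a$. The coefficients are differential operators that depend polynomially on $\zeta$, $\kappa$ and $r\partial_r\kappa$.

We solve $(\cA+2q\kappa+\mathcal E)f=0$ in formal power series. In (A) these are series in $(\ve,h)$. Otherwise they are series in $h$ with coefficients smooth in $a$. The leading term of $f$ is the ground state $f_{00}$ of $\cA$, with eigenvalue $e$, and the leading term of $\kappa$ is $\kappa_0=-e/2q$. Each further pair of coefficients $f_*,\kappa_*$ must satisfy
\[
(\cA-e)f_*+2q\kappa_*f_{00}=\text{a known Schwartz function on }[0,\infty).
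\]
We choose $\kappa_*$ so that the equation is solvable for $f_*$ with $f_*(0)=0$. The solution is again a Schwartz function. Truncating the series at high order leaves a negligible error. We have $f_{00}=f_0$ in (A) and (C), and $f_{00}=f_0+O_*(a^2)$ in (B).

It remains to examine $\int\ve^2\kappa\,dr=\int\kappa\,dr/(rh)$. Let $\kappa_1$ be the coefficient of $h$ in $\kappa$. In (A) at $\ve=0$, and in (B) at $a=0$, the first order term of $\mathcal E$ is $-2ih\Lambda$. Since $\Lambda f_0\perp f_0$, it follows that $\kappa_1=0$ there. In (C) the first order term of $\mathcal E$ is
\[
h\big(-2iq\Lambda+a^2(D_\zeta\cN_0+\cN_0D_\zeta)-2\alpha aq\big),\qquad \cN_0=\kappa_0+q\zeta .
\]
This is symmetric on functions vanishing at $0$, so $\kappa_1$ is real. The terms of $\kappa$ that do not contain $h$ are real as well; in (A) this is because the equation has real coefficients at $h=0$.

We define $\Phi$ as a primitive of $q^{-1}-1+\ve^2\kappa|_{h=0}$, adding $\kappa_1\log r$ in case (C). In (A) and (B) we take the primitive that vanishes at infinity, which exists because $b>1/2$. The stated formulas follow; in (B) we use $ra^2=h^{-3}$. The remaining terms of $\ve^2\kappa$, integrated from $r_0$, give $O_*(R^{-\delta_0}\log R)$. We absorb their exponential in the amplitude.
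\end{proof}

For $1\le k\le2$ put $\psi_k(r,u)=k\psi(kr,k^2u)$. Here $\psi$ is formed with
\begin{equation}\label{eq:M}
M=m\ \text{ in (A)},\qquad M=Rk^{b/(2b-1)}\ \text{ in (B)}.
\end{equation}
In case (B) we then have $g_M(kr)=k^2g_R(r)$. So in all cases $\psi_k$ vanishes on $\partial\Omega$ and $(P_m-k^2)\psi_k$ is negligible. From now on $M$ is given by \eqref{eq:M}.

Fix a real $\chi\in C_c^\infty((1,2))$ with $2\int\chi^2=1$. Let $q_0=q$ in (C) and $q_0=1$ otherwise, and define
\[
A(k)=\chi(k)e^{-ikr_0-i\Phi(kr_0)}\ \text{ in (A)},\qquad
A(k)=\chi(k)e^{-ikr_0/q_0}\ \text{ in (B) and (C)}.
\]
Let $\Theta_R(r)$ be a cutoff supported in $[r_0/4,20t_0]$ and equal to $1$ on $[r_0/2,10t_0]$, with bounded derivatives. Set
\[
\wI(t)=(i/\pi)^{1/2}\,\Theta_R(r)\int e^{-ik^2t}A(k)\psi_k\,dk,\qquad 0\le t\le t_0 .
\]

\begin{prp}\label{prp:pulse}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
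\item $(i\partial_t-P_m)\wI$ is negligible.
\item $\wI(0)$ and $\partial_t\wI(0)$ are bounded, and negligible outside $\{r\le2r_0,\ \zeta\le r_0\}$.
\item In \textup{(C)}, $\|\wI(t_0)\|\sim1$. Moreover $\wI(t_0)$ is $O(R^{-7/6})$ for $r\sim R$ and negligible elsewhere.
\item In \textup{(A)} and \textup{(B)}, with $k=r/2t_0$,
\[
\big\|\wI(t_0)-t_0^{-1/2}e^{ir^2/4t_0}A(k)e^{-ikr}\psi_k\big\|\to0 .
\]
\end{enumerate}
\end{prp}

\begin{proof}
Write the integrand as $e^{i(kx-k^2t)}G(k)$ with $x=(r-r_0)/q_0$. By Lemma \ref{lem:mode},
\[
|\partial_k^jG|\lesssim\Xi^j\,\ell^{-1/2}(1+\zeta)^{-N},
\]
where $\Xi=R^{-\delta_0}r_0$ in (A) and (B), and $\Xi=r^{1/3}$ in (C). Derivatives in $r$ and $u$ obey the same bounds up to powers of $R$.

If $x\notin[t,5t]$, each integration by parts in $k$ gains a factor $\Xi/(|x|+t)$. So the integral and its derivatives are negligible where $\Theta_R'\ne0$, which gives (i). The integral is also negligible for $t=0$ and $r\ge2r_0$, which gives (ii). At $t=t_0$ it is negligible unless $x\in[t,5t]$.

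In that range we use
\[
\int e^{i(kx-k^2t)}G(k)\,dk=\Big(\frac\pi{it}\Big)^{1/2}e^{ix^2/4t}\Big(G\big(\tfrac x{2t}\big)+O\big(t^{-1}\|G''\|^{1/2}\|G'''\|^{1/2}\big)\Big).
\]
In (C) the relative error is $O(\Xi^{5/2}/t_0)=O(R^{-1/6})$. Since $\ell\sim R^{4/3}$ and $\|\psi_k\|_{L^2(du)}\to1$, this gives (iii). In (A) and (B) we first move the factor $e^{-ikr_0}$ into $G$. The relative error is then $O(r_0^{5/2}/t_0)$, which tends to $0$. This gives (iv).
\end{proof}

\section{Leaving the boundary}

In this section we are in case (A) or (B). Put $\iota=1$ in (A) and $\iota=0$ in (B), so that $m=\iota M$. The expansion of Lemma \ref{lem:mode} breaks down at $r\sim M^2$, where $h\sim1$. We describe this region in the variables
\begin{equation}\label{eq:tauy}
\tau=kr/M^2,\qquad y=k^2u/M^3 .
\end{equation}
In these variables the wave is governed by an equation that does not involve $R$:
\[
i\partial_\tau W=\cH W,\qquad \cH=\tfrac12(\iota\tau^{-1}+\tau D_y)^2 .
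\]
Let $\Gamma(\tau)=\tau^{2-b}/(2-b)$. The Dirichlet condition is imposed on the \emph{wall}, which is $y=0$ in (A) and $y=-\Gamma(\tau)$ in (B).

Define unitary maps on functions of $y>0$ by $\cG V=e^{-iy/\tau^2}V$ in (A), and by
\[
(\cG V)(\tau,y)=\exp\Big(-i\tau^{-1-b}(y+\Gamma)-\frac{i\tau^{1-2b}}{2(2b-1)}\Big)V(\tau,y+\Gamma)
\]
in (B). Direct differentiation shows that in both cases
\[
(i\partial_\tau-\cH)\cG=\cG(i\partial_\tau-H),\qquad H=\tfrac12\tau^2D_y^2+(1+b)\tau^{-2-b}y .
\]
With $h=\tau^{(2b-1)/3}$ and $\zeta=\tau^{-(4+b)/3}y$ we have $H=(D_\zeta^2+2(1+b)\zeta)/(2\tau h)$. Let $f_1$ be a Schwartz solution of
\[
(D_\zeta^2+2(1+b)\zeta-e_0)f_1=2i\Lambda f_0,\qquad f_1(0)=0,
\]
and put
\[
W_\ad=\cG\big(\tau^{-(4+b)/6}e^{i\varpi/h}(f_0+hf_1)(\zeta)\big).
\]
Then, for $\tau\le1$,
\begin{equation}\label{eq:adres}
\|(i\partial_\tau-\cH)W_\ad\|\lesssim h/\tau,\qquad \|W_\ad\|=1+O(h).
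\end{equation}
For $\varphi\in C_c^\infty((0,\infty))$ put
\[
W_\out=\tau^{-3/2}\exp\Big(\frac{3iy^2}{2\tau^3}-\frac{3i\iota y}{\tau^2}\Big)\varphi(y/\tau^3).
\]
The next lemma says that the ground state escapes completely from the wall.

\begin{lem}\label{lem:model}
Given $\delta>0$, there are $\varphi\in C_c^\infty((0,\infty))$ with $\|\varphi\|=1$, and $K_0>1$, with the following property. For every compact interval in $(0,\infty)$ and every $\delta'>0$, there is a smooth function $W$, defined for $\tau$ in that interval, Schwartz in $y$ and vanishing on the wall, such that
\[
\|(i\partial_\tau-\cH)W\|\le\delta',\quad
\|W-W_\ad\|\le\delta\ \text{ if }\tau\le K_0^{-1},\quad
\|W-W_\out\|\le\delta\ \text{ if }\tau\ge K_0 .
\]
\end{lem}

\begin{proof}
Let $(\cT V)(\tau,y)=\tau^{-3/2}e^{3iy^2/2\tau^3}V(\tau,y/\tau^3)$. This map is unitary for each $\tau$, and
\[
(i\partial_\tau-H)\cT=\cT(i\partial_\tau-\tilde H),\qquad
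\tilde H=\tfrac12\tau^{-4}D_v^2+(1+b)\tau^{1-b}v,
\]
where $v=y/\tau^3>0$. The operators $\tilde H(\tau)$ are self-adjoint on the fixed domain
\[
\mathcal D=\{V\in H^2\cap H^1_0: vV\in L^2\}
\]
and depend smoothly on $\tau$. By Kato's theorem \cite{Ka} they generate a unitary propagator, and data in $\mathcal D$ give solutions in $C^1(L^2)\cap C(\mathcal D)$.

Let $V$ be the solution that equals $(\cG\cT)^{-1}W_\ad$ at a small time $\tau_0$. The bound in \eqref{eq:adres} is integrable at $0$. So we can choose $\tau_0$ such that $|\|V\|-1|\le\delta/8$ and $\|\cG\cT V-W_\ad\|\le\delta/2$ for $\tau\le\tau_0$.

We claim that $U=e^{i(1+b)\Gamma v}V$ converges in $L^2$ as $\tau\to\infty$. The equation gives
\[
\Big|\frac d{d\tau}\|D_vV\|^2\Big|\lesssim\tau^{1-b}\|D_vV\|,
\]
so $\|D_vV\|\lesssim\tau^{2-b}$ for $\tau\ge1$. Fix a large $\tau_1$ and put $l=\tau_1^{-3/2}$. Let $0\le\Theta(v)\le1$ vanish for $v\le l$ and equal $1$ for $v\ge2l$, with $\Theta^{(j)}=O(l^{-j})$. Since $V$ vanishes at $0$, we have $\|V\|_{L^2(0,2l)}\le2l\|D_vV\|$. Consequently
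\[
\|(1-\Theta)V(\tau_1)\|\lesssim\tau_1^{1/2-b},\qquad
\int_{\tau_1}^\infty\|[\tilde H,\Theta]V\|\,d\tau\lesssim\int_{\tau_1}^\infty l^{-1}\tau^{-2-b}\,d\tau\lesssim\tau_1^{1/2-b}.
\]
Hence, for $\tau\ge\tau_1$, the function $\Theta U$ is within $O(\tau_1^{1/2-b})$ of a solution on the whole line of
\[
i\partial_\tau U'=\tfrac12\tau^{-4}\big(D_v-(1+b)\Gamma\big)^2U' .
\]
The propagator of this equation is a unimodular Fourier multiplier. It converges pointwise as $\tau\to\infty$, because $\tau^{-4}\Gamma^2\sim\tau^{-2b}$ is integrable at infinity. So $U'$ converges in $L^2$. Conservation of the norms of $U$ and $U'$ also gives
\[
\|(1-\Theta)U\|^2\le\|U\|^2-\|\Theta U\|^2\lesssim\tau_1^{1/2-b}\qquad(\tau\ge\tau_1).
\]
Since $b>1/2$ and $\tau_1$ is arbitrary, the claim follows.

Choose $\varphi$ of norm one within $\delta/4$ of the limit of $U$. In (A), the function $\cG\cT(e^{-i(1+b)\Gamma v}\varphi)$ is exactly $W_\out$. In (B), completing the square shows that it equals
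\[
\tau^{-3/2}\exp\Big(\frac{3iy^2}{2\tau^3}+iO(\tau^{1-2b})\Big)\varphi\Big(\frac{y+\Gamma}{\tau^3}\Big),
\]
and the distance of this from $W_\out$ tends to $0$. So $\|\cG\cT V-W_\out\|\le\delta/2$ for large $\tau$.

Finally, on a compact interval we approximate $V$ in $C^1(L^2)\cap C(\mathcal D)$ by a finite sum of Dirichlet eigenfunctions of $D_v^2+v$ with smooth coefficients. We take for $W$ the image of this sum under $\cG\cT$.
\end{proof}

After it has left the wall, the wave follows the geodesics issuing from the origin. We use the coordinates $(\varrho,\nu)$ defined by
\[
r=\frac{\sin\vartheta}\nu,\qquad u=\frac{\vartheta-\sin\vartheta\cos\vartheta}{2\nu^2},\qquad \vartheta=\varrho\nu\in(0,1].
\]
Thus $\varrho$ is the control distance from the origin. Differentiating, we find
\begin{equation}\label{eq:geo}
\partial_\varrho=\cos\vartheta\,\partial_r+r\sin\vartheta\,\partial_u,\qquad
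\partial_r\varrho=\cos\vartheta,\qquad r\,\partial_u\varrho=\sin\vartheta .
\end{equation}
Also $dr\,du=J\,d\varrho\,d\nu$ with $J=\nu^{-3}(\sin\vartheta-\vartheta\cos\vartheta)$. The quantities $\vartheta$, $\varrho/r$ and $J/r^3$ are smooth functions of $u/r^2$, up to and including $u=0$. Define
\begin{equation}\label{eq:wout}
\wO(t)=t^{-1/2}e^{i(\varrho^2/4t-m\vartheta)}J^{-1/2}A(k)\Big(\frac{M^3}{3k}\Big)^{1/2}\varphi\Big(\frac{M^3\nu}{3k}\Big),\qquad k=\frac\varrho{2t}.
\end{equation}
On the support we have $\varrho\sim t$ and $\nu\sim R^{-3}$. So $\wO(t)$ is well defined for $t\le\delta_1R^3$ if $\delta_1$ is small. It is supported in $\{u>0\}$, in a set of $dr\,du$-measure $O(t^4R^{-3})$, and
\begin{equation}\label{eq:woutsize}
\|\wO(t)\|=1,\qquad |\wO(t)|\lesssim t^{-2}R^{3/2}.
\end{equation}

\begin{prp}\label{prp:continue}
There are $\varphi$ and $\delta_1>0$ such that the following holds for large $R$, with $T=\delta_1R^3$. The function $\wI$ extends to a function $w_m$ on $[0,T]$ with $w_m(T)=\wO(T)$. This extension is smooth apart from three jumps, at times independent of $m$. It vanishes on $\partial\Omega$, is supported in $r_0/4\le r\le4T$, and is Schwartz in $u$. Moreover
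\[
\int_0^T\sup_m\|(i\partial_t-P_m)w_m\|\,dt+\sum\sup_m\|\text{\rm jumps of }w_m\|<\tfrac14 .
\]
\end{prp}

\begin{proof}
For a function $W(\tau,y)$ put
\[
\cW[W](t)=t^{-1/2}e^{ir^2/4t}A(k)\,kM^{-3/2}\,W(\tau,y),\qquad k=\frac r{2t},
\]
with $\tau$ and $y$ as in \eqref{eq:tauy}. Then $\tau=2k^2t/M^2\sim t/R^2$, and
\begin{equation}\label{eq:Wnorm}
\|\cW[W](t)\|^2=2\int\chi(k)^2\|W(\tau)\|^2\,dk .
\end{equation}
Let $\delta$ be small, take $\varphi$ from Lemma \ref{lem:model}, and let $K$ be large. Let $W$ be given by that lemma with $\delta'=\delta/K$, on an interval containing all values of $\tau$ that occur for $R^2/K\le t\le KR^2$. We define
\[
w_m=\begin{cases}
\wI & \text{on }[0,t_0),\\
\cW[W_\ad] & \text{on }[t_0,R^2/K),\\
\cW[W] & \text{on }[R^2/K,KR^2),\\
\wO & \text{on }[KR^2,T].
\end{cases}
\]
Below, $o(1)$ refers to $R\to\infty$ with the other parameters fixed. The first interval contributes $o(1)$, by Proposition \ref{prp:pulse}(i).

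\emph{The two middle intervals.} Use $(t,k,u)$ as coordinates and let $W'$ be $W_\ad$ or $W$. For any $B(t,k,u)$,
\[
(i\partial_t-D_r^2)\big(t^{-1/2}e^{ir^2/4t}B\big)=t^{-1/2}e^{ir^2/4t}\Big(i\partial_t-\frac{D_k^2}{4t^2}\Big)B .
\]
Moreover $\partial_t=2k^2M^{-2}\partial_\tau$ and $(m/r+rD_u)^2=2k^2M^{-2}\cH$. Hence
\begin{multline*}
(i\partial_t-P_m)\cW[W']=2k^2M^{-2}\,\cW[(i\partial_\tau-\cH)W']\\
-t^{-1/2}e^{ir^2/4t}\Big(\frac{D_k^2}{4t^2}+\frac{\beta_m}{r^2}+2\alpha D_u\Big)\big(AkM^{-3/2}W'\big).
\end{multline*}
A derivative of $A$ costs $O(r_0)$. Each of $\tau\partial_\tau$, $y\partial_y$, $\partial_y$ costs $O(\tau^{-2})=O(R^{2\sigma})$ on $W_\ad$, and $O(1)$ on $W$. Also $\beta_m=O(R)$ and $D_u=k^2M^{-3}D_y$. So the last term has norm $O(R^{-3+C\sigma})$, and its time integral is $o(1)$. By \eqref{eq:adres} and \eqref{eq:Wnorm}, the first term on the right contributes
\[
O(K^{-(2b-1)/3})+O(K\delta')=O(K^{-(2b-1)/3}+\delta).
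\]

\emph{The last interval.} Write $\wO=e^{i\Psi}B$ with $\Psi=\varrho^2/4t-m\vartheta$. By \eqref{eq:geo}, conjugation by $e^{i\Psi}$ turns $D_r$ into $k\cos\vartheta+E_1$, and $m/r+rD_u$ into $k\sin\vartheta+E_2$, where
\[
E_1=D_r-m\,\partial_r\vartheta,\qquad E_2=rD_u+m/r-mr\,\partial_u\vartheta .
\]
The sum of the two squares is
\[
k^2-i\big(2k\partial_\varrho+J^{-1}\partial_\varrho(kJ)\big)+2km\big(r^{-1}\sin\vartheta-\partial_\varrho\vartheta\big)+E_1^2+E_2^2 .
\]
The third term vanishes, since $\partial_\varrho\vartheta=\nu=r^{-1}\sin\vartheta$. We have $\partial_t\Psi=-k^2$. Since $B$ is $(tJ)^{-1/2}$ times a function of $(k,\nu)$, we also have
\[
\big(\partial_t+2k\partial_\varrho+J^{-1}\partial_\varrho(kJ)\big)B=0 .
\]
Therefore
\[
(i\partial_t-P_m)\wO=-e^{i\Psi}\big(E_1^2+E_2^2+\beta_mr^{-2}+2\alpha(D_u+\partial_u\Psi)\big)B .
\]
Each application of $r\partial_r$ or $r^2\partial_u$ to $B$ costs $O(r_0+R^3/t)$, which is $O(R)$ for $t\ge R^2$. So each $E_j$ costs $O(R/t)$. Also $\partial_u\Psi=k\nu-m\,\partial_u\vartheta=O(R^{-3}+R/t^2)$. It follows that
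\[
\|(i\partial_t-P_m)\wO\|\lesssim R^2t^{-2}+R^{-3},
\]
with a constant that depends on $\varphi$ but not on $K$ or $\delta_1$. The integral over $[KR^2,T]$ is $O(K^{-1}+\delta_1)$.

\emph{The jumps.} At the point $(kr,k^2u)$ we have $h=\tau^{(2b-1)/3}$ and $\ell=M^3\tau^{(4+b)/3}$. For $r\sim t_0$ we have $a\lesssim R^{-1+\sigma}$ and $R^{-\sigma}\lesssim h^3\lesssim R^{-\delta_0}$. Comparing \eqref{eq:mode} with the definition of $W_\ad$, and using Proposition \ref{prp:pulse}(iv), we see that the jump at $t_0$ is $o(1)$.

By Lemma \ref{lem:model} and \eqref{eq:Wnorm}, the jump at $R^2/K$ is at most $\delta$. At $t=KR^2$, the function $\cW[W]$ is within $\delta$ of
\[
\cW[W_\out]=t^{-1/2}\exp\Big(i\Big(\frac{r^2}{4t}+\frac{3ku^2}{2r^3}-\frac{3mu}{r^2}\Big)\Big)A(k)\Big(\frac{M^3}{kr^3}\Big)^{1/2}\varphi\Big(\frac{M^3u}{kr^3}\Big),
\]
where $k=r/2t$. On the supports of this function and of $\wO$ we have $\vartheta=O(R^{-1})$, and
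\begin{gather*}
\vartheta=3ur^{-2}+O(\vartheta^3),\qquad \varrho=r+\tfrac32u^2r^{-3}+O(r\vartheta^4),\\
\nu=3ur^{-3}(1+O(\vartheta^2)),\qquad J=\tfrac13r^3(1+O(\vartheta^2)).
\end{gather*}
The quantities $t\vartheta^4$, $m\vartheta^3$ and $r_0\vartheta^2$ all tend to $0$. Hence $\|\cW[W_\out]-\wO\|=o(1)$ at this time.

To conclude, choose first $\delta$, which determines $\varphi$, then $K$ and $\delta_1$, and finally $R$.
\end{proof}

\section{Proofs of the lower bounds}

The functions constructed above are supported in a compact range of $r>0$ and are Schwartz in $u$. Cutting them off at large $u$ and renormalizing changes the quantities in (B1)--(B3) arbitrarily little. So all the beams below may be taken regular.

We begin with a remark on cases (B) and (C). Let $w$ be the image of our function under \eqref{eq:lift} with $m=0$, and put
\[
S=\{r\le2r_0,\ 0\le u+g\le r_0^3\}.
\]
For $r\sim r_0$ we have $\ell\lesssim r_0^{5/3}$. By Proposition \ref{prp:pulse}(i) and (ii), the functions $w(0)$ and $L_\alpha w(0)$ are bounded, and negligible outside $S$. Since $|S|\lesssim R^{C\sigma}$, condition (B2) holds with $\eta=C\sigma$.

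\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (B), Proposition \ref{prp:continue} gives (B1). By \eqref{eq:woutsize} and $T\sim R^3$,
\[
\|w(T)\|_\infty\lesssim T^{1/2-n}\,T^{-2}R^{3/2}\sim T^{-Q/2}.
\]
So for large $R$ we have a regular $(T,Q/2,C\sigma)$-beam on $\{u>-g_R(r)\}$, supported in $r_0/4\le r\le4T$.

Let $\tilde g$ be $g_R$ multiplied by a cutoff that equals $1$ on $[r_0/5,5T]$, is supported in $[r_0/8,8T]$, and has $j$th derivative $O(r^{-j})$. The beam is also a beam on $\{u>-\tilde g(r)\}$. Moreover
\begin{equation}\label{eq:C2}
r^{-2}|\tilde g|+r^{-1}|\tilde g'|+|\tilde g''|\lesssim R^{-\sigma}.
\end{equation}

Take $\sigma_j\to0$. Choose $R_j$ so large that these conclusions hold, that $T_j\ge j$, and that the left side of \eqref{eq:C2} is at most $1/j$. That expression is invariant under the substitution $\tilde g\mapsto\lambda^2\tilde g(\cdot/\lambda)$. Let
\[
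G(z)=\sum_j\lambda_j^2\,\tilde g_j(|z|/\lambda_j).
\]
Here $\lambda_j\downarrow0$ so fast that the summands are supported in disjoint annuli shrinking to $0$, and that the $\delta_{\lambda_j}$-images of the supports of the beams lie in $\{|z|,|u|<1/2\}$. Then $G$ is $C^2$ on $\C^n$ and smooth away from $0$.

Let $\Omega$ be a bounded domain, smooth away from the origin, that agrees with $\{u>-G(z)\}$ in $\{|z|,|u|<1\}$. The dilated beams are beams for $\lambda_j^2L_\alpha^\Omega$, with the measure rescaled. Lemma \ref{lem:beam} gives $\thr(L_\alpha^\Omega)\ge Q/2$, and Theorem \ref{thm:dos} gives equality for $\alpha=0$.

If instead $\lambda_j\uparrow\infty$ fast enough, then $G$ is smooth everywhere. The same argument then applies to the unbounded domain $\{u>-G(z)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Let $c>0$, and use case (C) with $T=t_0=R$. By Proposition \ref{prp:pulse} and the remark above, $w/\|w(T)\|$ satisfies (B1) and (B2). Also $\|w(T)\|_\infty\lesssim T^{1/2-n-7/6}$. So we have beams with $\gamma=n+2/3=d/2+1/6$ and $\eta=C\sigma$, and Lemma \ref{lem:beam} applies.

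Now let $c=0$. We use case (A) and superpose the integers $m$:
\[
w=c_R\sum_m\chi(m/R)\,r^{1/2-n}w_m(r,u)Z_m(\omega),\qquad
c_R=\Big(\sum_m\chi(m/R)^2\Big)^{-1/2}\sim R^{-1/2}.
\]
Condition (B1) follows from orthogonality and Proposition \ref{prp:continue}. Write $\theta=\arg\omega_1$.

\emph{Condition \textup{(B2)}.} By Lemma \ref{lem:mode},
\[
w_m(0)=e^{-imu/r^2}\ell^{-1/2}\int e^{i(k(r-r_0)+\Phi(kr)-\Phi(kr_0))}B\,dk .
\]
Here $B$ is supported in $1<k<2$. Together with its derivatives in $k$ and $\log m$, it is bounded and rapidly decreasing in $\zeta$. We have $\partial_r\Phi=O_*(\ve^2)$ and $\ve^2\lesssim R^{-4\sigma/3}$. So $\Phi(kr)-\Phi(kr_0)$ and its derivatives in $k$ and $\log m$ are $O(R^{-4\sigma/3}|r-r_0|)$. Integration by parts in $k$ shows that $w_m(0)$ is negligible unless $|r-r_0|\le R^\sigma$.

In that range $\ell\sim R^{1/2+5\sigma/3}$, so $w_m(0)$ is negligible unless $u\le R^{1/2+3\sigma}$. The factor $|\omega_1|^m$ is negligible unless $1-|\omega_1|^2\le R^{\sigma-1}$. Moreover
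\[
c_R\,r^{1/2-n}N_m\,\ell^{-1/2}\lesssim R^{-1}.
\]
Hence the $m$th term of $w(0)$ is $e^{im(\theta-u/r^2)}$ times a function of $m$, supported in $(R,2R)$, whose $j$th derivative is $O(R^{-1-j})$. So $w(0)$ is bounded. By summation by parts, it is negligible unless $\theta-u/r^2$ is within $R^{\sigma-1}$ of $2\pi\Z$.

These four conditions define a set $S$ with
\[
|S|\lesssim r_0^{2n-1}\cdot R^\sigma\cdot R^{1/2+3\sigma}\cdot R^{n(\sigma-1)}\lesssim R^{C\sigma}.
\]
The same argument applies to $i\partial_tw(0)$, which differs negligibly from $L_\alpha w(0)$. This proves (B2) with $\eta=C\sigma$.

\emph{Condition \textup{(B3)}.} Fix a point. In \eqref{eq:wout}, the quantities $k$, $\nu$, $\vartheta$, $J$ do not depend on $m$. So, up to a unimodular factor,
\[
w(T)=\sum_mB_m\,e^{i(m(\theta-\vartheta)-\Phi(kr_0,m))}.
\]
The coefficient $B_m$ is a product of factors that are monotone in $m$, or are fixed test functions of quantities monotone in $m$. Its supremum and its total variation are therefore
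\[
O\big(R^{-1/2}\cdot R^{(n-1)/2}\cdot T^{1/2-n}\cdot T^{-2}R^{3/2}\big)=O(R^{-5n/2-4}).
\]
By Lemma \ref{lem:mode}, $\Phi(kr_0,m)=(kr_0)^{-1/3}m^{2/3}\Pi(\ve)$. Here $\Pi(0)\ne0$, and $\ve=o(1)$ is proportional to $m^{1/3}$. Hence
\[
|\partial_m^2\Phi(kr_0,m)|\sim\mu:=R^{-3/2-\sigma/3}.
\]
Van der Corput's second derivative test bounds the sum of the exponentials over any subinterval of $[R,2R]$ by $O(R\mu^{1/2}+\mu^{-1/2})=O(R^{3/4+\sigma/6})$. Partial summation gives
\[
\|w(T)\|_\infty\lesssim R^{-(10n+13)/4+\sigma/6}.
\]
Since $T\sim R^3$, we have beams with $\gamma=(10n+13)/12$ and $\eta=C\sigma$. Lemma \ref{lem:beam} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:caps}]
On the sphere, use the coordinates given by
\[
w=\big(\bar z,\ (1-|z|^2)^{1/2}e^{i(u-\arcsin\varkappa)}\big).
\]
The standard contact form becomes $(1-|z|^2)\,du-\sum_j(x_j\,dy_j-y_j\,dx_j)$, and the horizontal metric is Euclidean at the origin. So the rescalings of the sublaplacian converge to a multiple of $L_0$. Those of the Kohn Laplacian converge to a multiple of $L_{\pm(n-2j)}$; see \cite{FS} or \cite[Proposition 5.4]{Ma}. Near the origin the cap is
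\[
u>-c|z|^2+O(|z|^4),\qquad c=\frac{\varkappa}{2\sqrt{1-\varkappa^2}} .
\]
We remove the smooth error $O(|z|^4)$ by changing the coordinate $u$, which does not affect these limits. Thus $(\Omega_c,L_\alpha)$ is a local model.

After a translation in $u$, the Kor\'anyi ball has the same form near its south pole, with $c=0$. So does the exterior of the Euclidean ball near the north pole, with $c=1/2$. In all cases, apply Lemmas \ref{lem:transplant} and \ref{lem:beam} to the beams constructed in the proof of Theorem \ref{thm:models}.
\end{proof}

\section{Vertical half-spaces}

\begin{proof}[Proof of Theorem \ref{thm:vertical}]
Let $\opL=L_0^\Omega$ with $\Omega=\{x_1>0\}$. The bound $\thr(\opL)\ge d/2$ follows from the sharpness of the theorem on $H^n$ \cite{MS}, by transplantation at an interior point \cite[Corollary 5.3]{Ma}.

For the upper bound, let $F$ be supported in $[-1,1]$. Let $K$ be the kernel of $F(\opL)$ with the second variable fixed. Left translations by the subgroup $\{x_1=0\}$ preserve $\Omega$. So we may take the fixed point to have $x_1=x_0>0$ and all other coordinates zero. We first show that
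\begin{equation}\label{eq:plancherel}
\|(1+|x_1-x_0|)^\gamma K\|\lesssim\|F\|_\infty\qquad(0\le\gamma<\tfrac12),
\end{equation}
uniformly in $x_0$.

Replace $u$ by $u+x_1y_1$, and take the Fourier transform in $y_1$ and in this new variable. Then $\opL$ becomes the family
\[
\opL_{\xi,\mu}=D_{x_1}^2+(\xi+2\mu x_1)^2+\Delta_\mu,
\]
with a Dirichlet condition at $x_1=0$. Here $\Delta_\mu$ is the twisted Laplacian on $\C^{n-1}$. The transform $\hat K$ is the kernel of $F(\opL_{\xi,\mu})$ with the second variable equal to $(x_0,0)$. Hence $\|\hat K\|^2$ is at most $e^2\|F\|_\infty^2$ times the value on the diagonal, at that point, of the kernel of $e^{-2\opL_{\xi,\mu}}$. Removing the Dirichlet condition increases this value. With $\xi_0=\xi+2\mu x_0$, Mehler's formula then gives
\[
\|\hat K\|^2\lesssim\|F\|_\infty^2\,e^{-|\mu|}\exp\Big(-\frac{c'\xi_0^2}{1+|\mu|}\Big)
\]
for some $c'>0$. We also have
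\[
\|(\xi+2\mu x_1)\hat K\|\le\|\opL_{\xi,\mu}^{1/2}\hat K\|\le\|\hat K\|,\qquad
2\mu(x_1-x_0)=(\xi+2\mu x_1)-\xi_0 .
\]
Therefore
\[
\||x_1-x_0|^\gamma\hat K\|\lesssim|\mu|^{-\gamma}(1+|\xi_0|)^\gamma\|\hat K\|.
\]
This is square integrable in $(\xi_0,\mu)$ when $\gamma<1/2$, which proves \eqref{eq:plancherel}.

With the restricted control distance, $\Omega$ is a doubling space whose balls of radius $r$ have volume $\sim r^Q$, and $\opL$ satisfies Gaussian bounds. Let $\varrho$ denote the distance from the fixed point. By \cite[Theorem 6.1(ii)]{Ma},
\[
\|(1+\varrho)^\beta K\|\lesssim\|F\|_{L^\infty_s}\qquad(s>\beta\ge0).
\]
Since $|x_1-x_0|\le\varrho$, we may insert the weight $(1+|x_1-x_0|)^\gamma$ here at the cost of $\gamma$ more derivatives. We interpolate the resulting estimate, for large $\beta$, with \eqref{eq:plancherel}, as in \cite[Lemma 1.2]{MaMe}. This gives
\[
\|(1+\varrho)^\beta(1+|x_1-x_0|)^\gamma K\|\lesssim\|F\|_{L^\infty_s}\qquad(s>\beta\ge0,\ 0\le\gamma<\tfrac12).
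\]
The reciprocal of this weight is in $L^2$ when $\beta+\gamma>Q/2$. By the Cauchy--Schwarz inequality,
\[
\|(1+\varrho)^\beta K\|_1\lesssim\|F\|_{L^\infty_s}\qquad(s>\beta+d/2,\ \beta\ge0).
\]
Since $\Omega$ is invariant under dilations, the same estimate holds at every scale. For some $\beta>0$, this is the kernel bound from which the proof of \cite[Theorem 6.1(vi)]{Ma} derives weak type $(1,1)$ and \eqref{eq:mh}. That argument now applies for every $s>d/2$.
\end{proof}

\end{document}
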